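\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\At}{A_{\theta}}
\newcommand{\Ats}{A_{\theta}^{\infty}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\SR}{\mathcal S(\mathbb R)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Index}{Index}

\begin{document}

\title{A short proof of the Riemann-Roch theorem\\ for the noncommutative two torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Riemann-Roch theorem of Khalkhali and Moatadelro for the
noncommutative two torus, including the explicit formula for its density. Both twisted Dolbeault
Laplacians are reduced to one flat Laplacian with a potential. The holomorphic structure of the line
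bundle only translates the nodes of a Riemann sum, so it never enters the calculation. Modulo a total
derivative, the density has one term on functions and two terms on forms. The modular curvature
functions of Connes-Moscovici and Fathizadeh-Khalkhali then follow from a single integral of a rational
function. Neither pseudodifferential calculus nor any earlier computation of the curvature is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a hermitian holomorphic line bundle $E$ over a compact Riemann surface $M$ with a conformal
metric. In the heat equation approach to the Riemann-Roch theorem \cite{G}, one writes
\[
\Index(\overline\del_E)=\Tr e^{-t\overline\del_E^*\overline\del_E}-\Tr e^{-t\overline\del_E\overline\del_E^*}
\]
and lets $t\to0^+$. The limit is the integral of a local density, made of the Gaussian curvature of $M$
and the curvature of $E$. Most of the work lies in identifying this density.

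Khalkhali and Moatadelro \cite{KM} carried this out for the noncommutative two torus with any complex
structure $\tau$, any Weyl factor $k$, and the holomorphic structure $\del+w$, $w\in\C$, on the trivial
line bundle. Their theorem has a global and a local part \cite[Theorems 4.1 and 5.1]{KM}. The constant
terms of the two heat traces are equal; and the densities do not depend on $w$ and are given by the scalar
curvature formulas of \cite{CM,FK2}. They list the terms of a resolvent symbol which contain $w$, check
that these cancel after integration, and quote \cite{CM,FK2} for the remaining terms.

We prove both parts, as Theorems \ref{global} and \ref{local}, and we derive the curvature formulas
instead of quoting them. The centre of the proof is the following pair of expressions for the densities on
functions and on forms. With $L=\del^*\del$ and $r=(u+k^{-2})^{-1}$,
\begin{align}
\cR_0&=-\frac{\pi}{\tau_2}\int_0^\infty u\,k^{-1}\,rL(r)r\,k^{-1}\,du,\label{R0}\\
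\cR_1&=\frac{\pi}{\tau_2}\int_0^\infty\big(u^2\,rL(r)r+u\,\del^*(r)\del(r)\big)\,du.\label{R1}
\end{align}
The Gauss-Bonnet theorem follows from \eqref{R0} in two lines. The last section gives a direct proof of
the remaining theorem of \cite{KM}, on the module $\SR$.

The Gauss-Bonnet theorem is due to Connes and Tretkoff \cite{CT}, and to Fathizadeh and Khalkhali
\cite{FK} for general $\tau$; a variational proof is in \cite{CM}. The curvature was first obtained in
\cite{CM,FK2} with computer assistance, from about a thousand terms. Lesch and Moscovici \cite{LM} made
the computation possible by hand, within a twisted pseudodifferential calculus, and explained the relation
between the two Laplacians. Iochum and Masson \cite{IM} deduced the curvature for rational $\theta$ from a
general gauge covariant formula. The closest works to ours are \cite{SZ,NSZ}. From Sukochev and Zanin
\cite{SZ} we take the plan of Section \ref{trivial}: compute the trace in the Fourier basis, expand the
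resolvent, and use Poisson summation, a step they credit to Connes. Building on that paper, van Nuland,
Sukochev and Zanin \cite{NSZ} write the density as a sum of thirteen multiple operator integrals, which for
the Laplacian on functions they condense into two divided difference expressions. We also use Lesch's
divided difference calculus \cite{L}, conjugation by $k$ as in \cite{Liu}, and the classical commutation
formula for resolvents \cite{D}. The savings here come from two steps which we have not seen in these
works: both Laplacians are treated through the single operator \eqref{G}, and the total derivative in
\eqref{key} is removed before any derivative of $r$ is expanded.

\section{The noncommutative torus and its conformal metrics}

Let $\At$ be the $C^*$-algebra generated by unitaries with $VU=e^{2\pi i\theta}UV$, $\theta$ irrational.
The series $\sum a_{m,n}U^mV^n$ with rapidly decreasing coefficients form a subalgebra $\Ats$, stable under
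holomorphic functional calculus. The trace $\tau_0(a)=a_{0,0}$ defines a Hilbert space $\cH_0$ with
orthonormal basis $U^mV^n$, and extends to it by $\tau_0(x)=\langle x,1\rangle$. Elements of $\At$ act on
$\cH_0$ by left multiplication. The derivations $\delta_1,\delta_2$ multiply $U^mV^n$ by $m$ and $n$. They
define Sobolev spaces $\cH_1\supset\cH_2$, which are preserved by $\Ats$.

Fix $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, and put
\[
\del=\delta_1+\bar\tau\delta_2,\qquad \del^*=\delta_1+\tau\delta_2,\qquad L=\del^*\del,\qquad
Q(a)=\del(a)\del^*(a)+\del^*(a)\del(a).
\]
The operator $\del$ is diagonal. Its eigenvalues are simple and form the lattice $\Lambda=\Z+\bar\tau\Z$,
of covolume $\tau_2$. The Leibniz rule and $\tau_0\circ\delta_j=0$ give
\begin{equation}\label{leibniz}
L(a^2)=aL(a)+L(a)a+Q(a),\qquad \tau_0(aL(b))=\tau_0(L(a)b).
\end{equation}

A Weyl factor is a positive invertible $k\in\Ats$. Throughout we write
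\[
v=k^{-2}.
\]
The weight $\varphi(a)=\tau_0(av)$ has modular operator $\Delta(a)=vav^{-1}$, and $\cH_\varphi$ denotes the
completion of $\At$ for the inner product $\varphi(b^*a)$. As usual, the Hilbert space of $(1,0)$-forms
$\sum a\del(b)$ is identified with $\cH_0$.

\section{Heat traces for the trivial bundle}\label{trivial}

For $w\in\C$, the twisted Dolbeault operator is $\nabla_\varphi=\del+w:\cH_\varphi\to\cH_0$. Composing it
with the unitary $\cH_0\to\cH_\varphi$, $a\mapsto ak$, and conjugating by $a\mapsto a^*$ turns it into $-T$,
where $T=(\del-w)^*k$ has domain $\cH_1$. As in \cite{KM}, we therefore work with the Laplacians
\[
\Delta'_0=T^*T=k(\del-w)^*(\del-w)k,\qquad \Delta'_1=TT^*=(\del-w)^*k^2(\del-w)
\]
on $\cH_0$. They are positive and selfadjoint with domain $\cH_2$. Since the inclusion
$\cH_2\subset\cH_0$ is Hilbert-Schmidt, their heat operators are of trace class.

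\subsection{One resolvent for both Laplacians}

Let $C$ consist of the two rays $1+\mathbb R_+e^{\pm3\pi i/4}$, oriented upwards. For $x\ge0$,
\begin{equation}\label{contour}
e^{-x}=\frac1{2\pi i}\int_C\frac{e^{\lambda}\,d\lambda}{x+\lambda},\qquad
|x+\lambda|\ge\frac{1+x}{\sqrt2}\quad(\lambda\in C).
\end{equation}
For $0<\eps\le1$, $z\in\C$ and $\lambda\in C$, put $d=\eps\del+z$, $B=d^*k$, and
\begin{equation}\label{G}
G=(d^*d+\lambda v)^{-1}=k(B^*B+\lambda)^{-1}k.
\end{equation}
In the first expression the Weyl factor is merely a potential. The second one, with \eqref{contour} and the
spectral theorem, shows that $G$ and $d^*G=B(B^*B+\lambda)^{-1}k$ are bounded uniformly in $\eps,z,\lambda$.

\begin{lemma}\label{exact}
Let $b^0=k^{-1}G(1)k^{-1}$ and $b^1=\lambda^{-1}\big(1-z\,d^*G(1)\big)$. For $a\in\At$ and $i=0,1$,
\[
\Tr(ae^{-\eps^2\Delta'_i})=\sum_{z\in\eps(\Lambda-w)}\frac1{2\pi i}\int_Ce^\lambda\,\tau_0(ab^i)\,d\lambda .
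\]
\end{lemma}

\begin{proof}
Right multiplication by $U^mV^n$ is a unitary which sends $1$ to $U^mV^n$ and commutes with $a$ and $k$. It
conjugates $\eps(\del-w)$ into $d$, with $z=\eps(m+\bar\tau n-w)$. Hence the diagonal entries of
$k^{-1}ae^{-\eps^2\Delta'_0}k$ and $ae^{-\eps^2\Delta'_1}$ at $U^mV^n$ are
$\tau_0\big(k^{-1}a\,e^{-B^*B}(k)\big)$ and $\tau_0\big(a\,e^{-BB^*}(1)\big)$. Now use \eqref{contour},
the equality $d(1)=z$, and
\[
(B^*B+\lambda)^{-1}k=k^{-1}G,\qquad
\lambda(BB^*+\lambda)^{-1}=1-B(B^*B+\lambda)^{-1}B^*=1-d^*Gd\quad\text{on }\cH_1.\qedhere
\]
\end{proof}

Observe that the summand does not contain $w$.

\subsection{The constant term}

We have $d^*d=|z|^2+\eps\delta_z+\eps^2L$, where $\delta_z=\bar z\del+z\del^*$. Solving
$(d^*d+\lambda v)g=1$ in powers of $\eps$ gives the coefficients
\[
g_0=r=(|z|^2+\lambda v)^{-1},\qquad g_1=-r\,\delta_z(r),\qquad g_2=r\,\delta_z\big(r\,\delta_z(r)\big)-rL(r).
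\]
The corresponding coefficients of $b^0$ and $b^1$ are $b^0_0=b^1_0=vr$ and
\[
b^0_j=k^{-1}g_jk^{-1},\qquad b^1_j=-\lambda^{-1}\big(|z|^2g_j+z\,\del^*(g_{j-1})\big)\qquad(j=1,2).
\]
These are $\Ats$-valued functions of $z\in\C$ and $\lambda\notin(-\infty,0]$. Let $d^2z$ be Lebesgue measure.

\begin{lemma}\label{heat}
For every $w\in\C$ and $a\in\At$, as $t\to0^+$,
\[
\Tr(ae^{-t\Delta'_i})=\frac{\pi}{\tau_2t}\,\tau_0(av)+\tau_0(a\cR_i)+O(t^{1/2}),\qquad
\cR_i:=\frac1{\tau_2}\int_\C b^i_2(z,1)\,d^2z .
\]
In particular, $\cR_0$ and $\cR_1$ are independent of $w$.
\end{lemma}

\begin{proof}
Say that a function of $(z,\lambda)\in\C\times C$ has order $m$ if it, and each of its derivatives with
respect to $z,\bar z,\delta_1,\delta_2$, is bounded in norm by $(1+|z|)^m$ times a polynomial in $|\lambda|$.
By \eqref{contour} and the rule for differentiating an inverse, $r=k^2(|z|^2k^2+\lambda)^{-1}$ has order $-2$.
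So $\delta_j(r)=-\lambda r\delta_j(v)r$ has order $-4$, and $g_1,g_2,b^i_1,b^i_2$ have orders $-5,-6,-3,-4$.
By construction,
\[
(d^*d+\lambda v)(g_0+\eps g_1+\eps^2g_2)=1+\eps^3\big(\delta_z(g_2)+L(g_1)+\eps L(g_2)\big),
\]
and the last bracket has order $-5$. Applying the uniformly bounded operators $G$ and $d^*G$, we get
\[
b^i=b^i_0+\eps b^i_1+\eps^2b^i_2+O\big(\eps^3(1+|z|)^{-4}\big)\quad\text{in }\cH_0,
\]
with a constant which grows polynomially in $|\lambda|$. Insert this in Lemma \ref{exact}, with $t=\eps^2$.
As $e^\lambda$ decays exponentially along $C$, the remainders add up to $O(\eps)$. The functions
\[
f_j(z)=\frac1{2\pi i}\int_Ce^\lambda\,\tau_0(ab^i_j)\,d\lambda\qquad(j=0,1,2)
\]
are $O((1+|z|)^{-3})$ together with all their derivatives; for $j=0$ this holds because
$f_0(z)=\tau_0(ae^{-|z|^2k^2})$. Their Fourier transforms thus decay rapidly, and Poisson summation gives
\[
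\sum_{z\in\eps(\Lambda-w)}f_j(z)=\frac1{\tau_2\eps^2}\int_\C f_j\,d^2z+O(\eps^N)\quad\text{for all }N.
\]
We have $\int f_0=\pi\tau_0(av)$, and $\int f_1=0$ since $f_1$ is odd. Finally,
$b^i_2(\mu z,\mu^2\lambda)=\mu^{-4}b^i_2(z,\lambda)$ for $\mu>0$. Hence
$\int b^i_2(z,\lambda)\,d^2z=\tau_2\cR_i/\lambda$ for $\lambda>0$, and by analyticity also for $\lambda\in C$.
Fubini's theorem and \eqref{contour} with $x=0$ give $\int f_2=\tau_2\,\tau_0(a\cR_i)$.
\end{proof}

\section{The coefficients $B_2(\Delta'_0)$ and $B_2(\Delta'_1)$}

Let $B_2(\Delta'_i)=\tau_0(\cR_i)$ be the constant term of $\Tr e^{-t\Delta'_i}$. From now on $\lambda=1$,
$u=|z|^2$ and $r=(u+v)^{-1}$. A prime on a function of $u$ denotes $d/du$, so that $r'=-r^2$. If
$\langle f\rangle$ is the mean of $f$ on the circle $|z|^2=u$, then
$\int_\C f\,d^2z=\pi\int_0^\infty\langle f\rangle\,du$. Since $rL(r)=O(u^{-3})$, both $u\,rL(r)$ and
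$u^2rL(r)$ vanish at $0$ and at $\infty$.

\subsection{The Laplacian on functions}

Averaging removes the terms in $z^2$ and $\bar z^2$, so
\[
\langle g_2\rangle=2u\,r^2L(r)+u\,rQ(r)-rL(r).
\]
On the other hand, $(u\,rL(r))'=rL(r)-u\,r^2L(r)-u\,rL(r^2)$. Adding the two and using \eqref{leibniz},
\begin{equation}\label{key}
\langle g_2\rangle=-u\,rL(r)r-\big(u\,rL(r)\big)'.
\end{equation}
This proves \eqref{R0}. To take the trace, put $y=ur$, so that $y'=vr^2$. Then
\[
B_2(\Delta'_0)=-\frac\pi{\tau_2}\int_0^\infty\tau_0\big(y'L(y)\big)\,du
=-\frac\pi{2\tau_2}\Big[\tau_0\big(yL(y)\big)\Big]_0^\infty=0 .
\]

\subsection{The Laplacian on forms}

Here $\langle z\,\del^*(g_1)\rangle=-u\,\del^*(r)\del(r)-u\,rL(r)$. Together with \eqref{key} this gives
\[
\langle b^1_2\rangle=u^2\,rL(r)r+u\,\del^*(r)\del(r)+\big(u^2rL(r)\big)',
\]
which proves \eqref{R1}. The spaces $\ker T=k^{-1}\ker(\del-w)^*$ and $\ker T^*=\ker(\del-w)$ both have
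dimension $1$ if $w\in\Lambda$, and are zero otherwise. The nonzero eigenvalues of $T^*T$ and $TT^*$ agree with
multiplicities. So the two heat traces coincide, and we have obtained the global part of the theorem.

\begin{theorem}\label{global}
For all $\theta$, $\tau$, $w$, and every Weyl factor $k$,
\[
\Index(\nabla_\varphi)=B_2(\Delta'_0)-B_2(\Delta'_1)=0 .
\]
Moreover, each of the two coefficients vanishes.
\end{theorem}

\section{The Riemann-Roch density in closed form}

Let $P_i$ be the projection onto $\ker\Delta'_i$. The Mellin transform of Lemma \ref{heat} continues
$\Tr(a(\Delta'_i)^{-s})$ meromorphically to $\operatorname{Re}s>-\frac12$, and gives
\[
\Tr\big(a(\Delta'_i)^{-s}\big)\big|_{s=0}+\Tr(aP_i)=\tau_0(a\cR_i).
\]
The ungraded and graded Riemann-Roch densities are thus $\cR_0+\cR_1$ and $\cR_0-\cR_1$. Their values at
$w=0$ are the scalar curvature $R$ and the chiral scalar curvature $R^\gamma$ of \cite{CM,FK2}. The bundle
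curvatures collect the terms which involve $w$:
\[
\cR_0+\cR_1=R-2i\cR_E,\qquad \cR_0-\cR_1=R^\gamma-2i\cR_E^\gamma .
\]

We recall how functions of the modular operator act (cf.\ \cite{L}). Put $\ell=\log v=-2\log k$. For
$F(x_0,x_1,x_2)$ holomorphic in $|\operatorname{Im}x_j|<\pi$, and a product $ab$ with specified factors, set
\[
F\cdot(ab)=\frac1{(2\pi i)^3}\oint\!\!\oint\!\!\oint
F(x_0,x_1,x_2)\,(x_0-\ell)^{-1}a\,(x_1-\ell)^{-1}b\,(x_2-\ell)^{-1}\,dx_0\,dx_1\,dx_2,
\]
where the contours surround the spectrum of $\ell$. Thus $f_0(x_0)f_1(x_1)f_2(x_2)$ produces
$f_0(\ell)af_1(\ell)bf_2(\ell)$. Define $F(x_0,x_1)\cdot a$ in the same way. The variables
\[
s=x_0-x_1,\qquad t=x_1-x_2
\]
represent $\log\Delta=[\ell,\,\cdot\,]$ acting on the first and on the second factor.

\begin{theorem}\label{local}
For all $\theta,\tau,w,k$ we have $\cR_E=\cR_E^\gamma=0$. The Riemann-Roch densities are
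\begin{align*}
R&=-\frac\pi{\tau_2}\Big(R_1\cdot L(\log k)+R_2\cdot\tfrac12Q(\log k)
-i\tau_2\,W\cdot[\delta_1(\log k),\delta_2(\log k)]\Big),\\
R^\gamma&=-\frac\pi{\tau_2}\Big(R^\gamma_1\cdot L(\log k)+R^\gamma_2\cdot\tfrac12Q(\log k)
+i\tau_2\,W\cdot[\delta_1(\log k),\delta_2(\log k)]\Big),
\end{align*}
where $R_2=(1+\cosh\frac{s+t}2)H$, $R_2^\gamma=(1-\cosh\frac{s+t}2)H$, and
\begin{align*}
R_1&=\frac{\frac12-\frac{\sinh(s/2)}s}{\sinh^2(s/4)},\qquad
R_1^\gamma=\frac{\frac12+\frac{\sinh(s/2)}s}{\cosh^2(s/4)},\\
H&=\frac{(s+t)(t\cosh s-s\cosh t)+(s-t)(s+t+\sinh s+\sinh t-\sinh(s+t))}
{st(s+t)\sinh\frac s2\,\sinh\frac t2\,\sinh^2\frac{s+t}2},\\
W&=\frac{-s-t+t\cosh s+s\cosh t+\sinh s+\sinh t-\sinh(s+t)}
{st\,\sinh\frac s2\,\sinh\frac t2\,\sinh\frac{s+t}2}.
\end{align*}
\end{theorem}

This corrects three slips in the way the curvatures are quoted in the arXiv text of \cite{KM}. There the
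denominator of $W$ has an extra factor $s+t$, which would create a pole; the $W$-term has the same sign in $R$
and $R^\gamma$; and $R,R^\gamma$ are attached to the two Laplacians separately, rather than to the sum and the
difference of their zeta functions. The separate densities are \eqref{closed0} and \eqref{closed1} below.

\begin{proof}
Lemma \ref{heat} already shows that $\cR_E=\cR_E^\gamma=0$. It remains to evaluate \eqref{R0} and \eqref{R1}.
Introduce the divided differences
\[
r_j=\frac1{u+e^{x_j}},\qquad r_{ij}=\frac{r_i-r_j}{x_i-x_j},\qquad r_{012}=\frac{r_{01}-r_{12}}{x_0-x_2}.
\]
The chain rule for $r=(u+e^\ell)^{-1}$ reads
\begin{equation}\label{chain}
\delta_j(r)=r_{01}\cdot\delta_j(\ell),\qquad L(r)=r_{01}\cdot L(\ell)+r_{012}\cdot Q(\ell).
\end{equation}
Indeed, the corresponding formulas for $(\zeta-\ell)^{-1}$ come from differentiating an inverse once and
twice, and Cauchy's formula extends them to every holomorphic function of $\ell$. The integrals over
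$(0,\infty)$ below converge locally uniformly in $|\operatorname{Im}x_j|<\pi$. We may therefore integrate the
scalar functions first, and do so for distinct real $x_j$.

\medskip\noindent\emph{The basic integral.}
Let $\beta(s)=\frac s2\coth\frac s2-1$, an even function with $\beta(0)=0$. The partial fraction decomposition
$u\,r_ir_j=(e^{x_i}r_i-e^{x_j}r_j)/(e^{x_i}-e^{x_j})$ gives, as $M\to\infty$,
\[
\int_0^Mu\,r_ir_j\,du=\log M-1-\frac{x_i+x_j}2-\beta(x_i-x_j)+o(1).
\]
This also holds for $i=j$, by direct integration. When we expand $(r_0-r_1)(r_1-r_2)$, only the $\beta$-terms
survive:
\begin{equation}\label{p}
\int_0^\infty u\,r_{01}r_{12}\,du=p(s,t):=\frac{\beta(s+t)-\beta(s)-\beta(t)}{st}.
\end{equation}

\medskip\noindent\emph{The density on functions.}
On a term of \eqref{chain} with $n$ factors, $n=1,2$, the map $X\mapsto-k^{-1}rXrk^{-1}$ multiplies the
coefficient function by
\[
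-e^{(x_0+x_n)/2}\,r_0r_n=\frac{(x_0-x_n)\,r_{0n}}{2\sinh\frac{x_0-x_n}2}.
\]
So \eqref{R0} requires the integrals of $u\,r_{01}^2$ and $u\,r_{02}(r_{01}-r_{12})$. By \eqref{p} they equal
$p(s,-s)$ and $p(-s,s+t)-p(s+t,-t)$. Substituting $\ell=-2\log k$, we find
\begin{equation}\label{closed0}
\cR_0=-\frac\pi{\tau_2}\Big(K_0\cdot L(\log k)+H_0\cdot\tfrac12Q(\log k)\Big),
\end{equation}
\[
K_0=\frac{2\beta(s)}{s\sinh\frac s2},\qquad
H_0=4\,\frac{p(s+t,-t)-p(-s,s+t)}{\sinh\frac{s+t}2}
=4\,\frac{(s+t)(\beta(t)-\beta(s))+(s-t)\beta(s+t)}{st(s+t)\sinh\frac{s+t}2}.
\]

\medskip\noindent\emph{The density on forms.}
Using $ur=1-vr$ once on each side, and then \eqref{leibniz},
\[
2u\,rL(r)r=L(r^2)-Q(r)-v\,rL(r)r-rL(r)r\,v .
\]
Hence \eqref{R1} becomes
\[
\cR_1=\tfrac12\big(k^{-1}\cR_0k+k\cR_0k^{-1}\big)
+\frac\pi{2\tau_2}\int_0^\infty u\,\big(L(r^2)+[\del^*(r),\del(r)]\big)\,du .
\]
Since $ur^2=(\log(u+v)+vr)'$, the term $uL(r^2)$ integrates to $-L(\ell)$. By \eqref{chain} and \eqref{p}, the
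commutator term integrates to
$p\cdot[\del^*(\ell),\del(\ell)]=-2i\tau_2\,p\cdot[\delta_1(\ell),\delta_2(\ell)]$. Thus
\begin{equation}\label{closed1}
\cR_1=\cosh\big(\tfrac12\log\Delta\big)(\cR_0)
+\frac\pi{\tau_2}\Big(L(\log k)-4i\tau_2\,p\cdot[\delta_1(\log k),\delta_2(\log k)]\Big).
\end{equation}

\medskip\noindent\emph{Comparison with the stated functions.}
The operator $\cosh(\frac12\log\Delta)$ multiplies $K_0$ by $\cosh\frac s2$ and $H_0$ by $\cosh\frac{s+t}2$.
Adding and subtracting \eqref{closed0} and \eqref{closed1}, we are left to check that
\[
R_1=(1+\cosh\tfrac s2)K_0-1,\qquad R_1^\gamma=(1-\cosh\tfrac s2)K_0+1,\qquad W=-4p,\qquad H=H_0 .
\]
The first two right hand sides are $\coth\frac s4\,(\coth\frac s2-\frac2s)-1$ and
$1-\tanh\frac s4\,(\coth\frac s2-\frac2s)$. They reduce to $R_1$ and $R_1^\gamma$ because
$2\coth\frac s2=\coth\frac s4+\tanh\frac s4$. For the other two, put
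\begin{align*}
S&=4\sinh\tfrac s2\,\sinh\tfrac t2\,\sinh\tfrac{s+t}2=\sinh(s+t)-\sinh s-\sinh t,\\
c(s,t)&=\frac{t(\cosh s-1)}S=\frac t2\Big(\coth\frac t2-\coth\frac{s+t}2\Big)
=\beta(t)+\frac{s-t\,\beta(s+t)}{s+t}.
\end{align*}
The numerators of $W$ and $H$, divided by $S$, are respectively
\begin{align*}
c(s,t)+c(t,s)-1&=\beta(s)+\beta(t)-\beta(s+t),\\
(s+t)\big(c(s,t)-c(t,s)\big)-(s-t)&=(s+t)(\beta(t)-\beta(s))+(s-t)\beta(s+t).
\end{align*}
This gives $W=-4p$ and $H=H_0$.
\end{proof}

\section{The index for the module $\SR$}

This section is independent of the previous three. Following \cite[Section 6]{KM}, we now write
$\del=\delta_1+i\delta_2$, so that $L=\delta_1^2+\delta_2^2$. For a projection $e\in\Ats$, let $\del_E=e\del$ on
$e\cH_0$, with domain $e\cH_1$. Let $\del_{E,\varphi}$ be the same map when its source carries the inner product
$\tau_0(\eta^*\xi k^{-2})$. The two norms are equivalent, so the two operators have the same kernel and the
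same range. It is therefore enough to find the index of $\del_E$. This is a case of Connes' index theorem
\cite{C0}; here is a direct argument.

The operator $D=e\del e+(1-e)\del(1-e)=\del+(2e-1)\del(e)$ on $\cH_0$ commutes with $e$ and restricts to
$\del_E$. Since $e\delta_j(e)e=0$, the commutator $[e\delta_1,e\delta_2]$ acts on $e\Ats$ as multiplication by
$F=e[\delta_1(e),\delta_2(e)]=Fe$. Hence
\[
e(D^*D-DD^*)=2iF .
\]
For $\lambda>0$ let $X,Y,Z$ be the inverses of $D^*D+\lambda$, $DD^*+\lambda$, $L+\lambda$. Both $D^*D$ and
$DD^*$ differ from $L$ by first order operators. By the Neumann series, $X$ and $Y$ are of the form
$Z(1+O(\lambda^{-1/2}))$ as $\lambda\to\infty$, with the error in operator norm. In particular they are
Hilbert-Schmidt, and $\del_E$ is Fredholm. Cancelling the nonzero eigenvalues of $\del_E^*\del_E$ and
$\del_E\del_E^*$, and using the resolvent identity, we get
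\[
\Index(\del_E)=\lambda^2\Tr\big(e(X^2-Y^2)\big)=\lambda^2\Tr\big(e(X-Y)(X+Y)\big)
=-2i\lambda^2\Tr\big(XFY(X+Y)\big).
\]
By H\"older's inequality the last trace is $2\Tr(FZ^3)+O(\lambda^{-1/2})\Tr Z^3$. In the basis $U^mV^n$,
\[
\Tr(FZ^3)=\tau_0(F)\Tr Z^3,\qquad
\lambda^2\Tr Z^3=\sum_{m,n}\frac{\lambda^2}{(m^2+n^2+\lambda)^3}\longrightarrow\frac\pi2 .
\]
Thus $\Index(\del_E)=-2\pi i\,\tau_0(F)$. The module $\SR$ is realized in \cite{KM} as $e\Ats$, for a
Powers-Rieffel projection whose Chern number is $2\pi i\,\tau_0(F)=1$ \cite{C0}. We have proved:

\begin{theorem}
For every projection $e\in\Ats$ and every Weyl factor $k$,
\[
\Index(\del_{E,\varphi})=-2\pi i\,\tau_0\big(e[\delta_1(e),\delta_2(e)]\big).
\]
For the module $\SR$ the index is $-1$.
\end{theorem}

\end{document}
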